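\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{The Capacity Gap of Recoverable Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $(k,l)$-recoverable system, one fixed rule restores any $k$ consecutive symbols of a $q$-ary sequence from the $l$ symbols on either side. The capacity $C_q(k,l)$ is at most $l/(k+l)$. We improve this bound for all parameters by a term that depends on the distance $\|\tau\|$ from $\tau=q^{\min(k,l)/(k+l)}$ to the nearest integer. If one of $k,l$ divides the other, the new bound has the correct order for every $q$: the gap to $l/(k+l)$ is $\Theta(\|\tau\|/(\tau\ln q))$. For every alphabet, including the binary one, we find $C_q(k,l)$ to within $O(\log(k+l)/(k+l))$, and we show that $C_2(l,l)=1/2-\Theta(1/l)$. Finally, we construct $(1,1)$-recoverable systems with growth rate $\sqrt q-1/8-o(1)$ for all $q$, and we prove that $1/8$ cannot be replaced with any number below $1/10$.
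\end{abstract}

\section{Introduction}
Suppose that $k$ consecutive symbols of an infinite sequence are erased. The decoder sees $l$ symbols on each side of the gap, but it is not told where the gap is located. How much information can the sequence carry if decoding must always succeed? This question was posed by Elishco and Barg \cite{EB}, who formalized it as follows. Throughout, $Q$ is an alphabet of size $q\ge2$, $[m]=\{0,\dots,m-1\}$, and $n=k+l$.

\begin{definition}
A shift invariant set $X\subseteq Q^\Z$ is a $(k,l)$-\textbf{recoverable system} if there is a function $f:Q^l\times Q^l\to Q^k$ such that
$$x_0\dots x_{k-1}=f(x_{-l}\dots x_{-1},\;x_k\dots x_{k+l-1})\quad\text{for all }x\in X.$$
Its \textbf{capacity} is $\lim_{L}\frac1L\log_q|\mathcal B_L(X)|$, where $\mathcal B_L(X)$ is the set of subwords of length $L$ that occur in $X$. The largest capacity of such a system is denoted by $C_q(k,l)$.
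\end{definition}

Recoverable systems are an infinite analog of storage codes \cite{Maz} and guessing games \cite{Riis} on graphs. The basic estimate is $C_q(k,l)\le l/n$. If the recovery rule may depend on the position, this value is attained over every alphabet by block codes for wrap-around bursts \cite{HT}; see \cite{BEGWY} for other recovery sets in that setting. Thus the problem is to find the price of using a single rule. We measure it by the \textbf{gap}
$$\Delta_q(k,l)=\big(l-nC_q(k,l)\big)\ln q,$$
which is the number of nats lost in every $n$ symbols.

It is shown in \cite{EB} that the gap vanishes for $k=l$ if $q$ is a square, and for $l=1$ if $q$ is a $(k+1)$st power. That paper also finds $C_2(1,1)$ by inspection and gives two constructions of $(1,1)$-recoverable systems for nonsquare $q$. To our knowledge, no general converse beyond $l/n$ has been published, and so the quality of these constructions could not be judged. Extending them to $k,l>1$ is listed in \cite{EB} as an open problem.

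We show that the gap is governed by the arithmetic of the number
$$\tau=q^{\min(k,l)/n}.$$
Write $\|x\|$ for the distance from $x$ to the nearest integer. In Sec.~\ref{sec:conv} and Sec.~\ref{sec:all} we prove that for all $q,k,l$
$$\max_{1\le j\le\max(k,l)}\frac{\|\tau^j\|}{300\,\tau^j}\;\le\;\Delta_q(k,l)\;\le\;\ln(192n^2).$$
In the rest of Sec.~\ref{sec:constr} we show that the left-hand side has the correct order in two regimes. If $k,l$ are fixed and one divides the other, then $\Delta_q(k,l)=\Theta(\|\tau\|/\tau)$ for all $q$. This covers both of the families $(l,l)$ and $(k,1)$ treated in \cite{EB}. For binary sequences, $\Delta_2(l,l)=\Theta(1)$ for all $l$.

In Sec.~\ref{sec:11} we take a closer look at $k=l=1$. Here the growth rate $q^{C_q(1,1)}$ is at most $\sqrt q$, and the constructions of \cite{EB} fall short of it by as much as $1/2-o(1)$. We give a construction that never loses more than $1/8+o(1)$, and we prove that a loss of $1/10-o(1)$ is unavoidable for infinitely many $q$. We do not determine the exact constant. This and other remaining questions are collected in Sec.~\ref{sec:end}.

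The idea behind the converse comes from the theory of central groupoids \cite{Knuth}. If a $0$-$1$ matrix $A$ satisfies $A^2=J$, the all-ones matrix, then it commutes with $J$. Its row sums are therefore equal, and its order is a square. We prove a stable version of this argument that applies to systems with memory.

\section{An arithmetic bound on the capacity}\label{sec:conv}
Given $f$, call a word \emph{admissible} if each of its subwords of length $n+l$ has the form $a\,f(a,b)\,b$ with $a,b\in Q^l$. Let $G_f$ be the directed graph on $Q^{n+l-1}$ in which every admissible word of length $n+l$ is an edge from its prefix to its suffix. We identify paths of $i$ edges with admissible words of length $n+l-1+i$. The graph $G_f$ presents the largest system with recovery function $f$. The growth rate of this system equals the spectral radius of $G_f$, and so does the growth rate of the number of admissible words \cite[Ch.~4]{LM}. Hence $\lambda:=q^{C_q(k,l)}\ge1$ is the largest of these spectral radii, and
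$$\Delta:=\Delta_q(k,l)=\ln(q^l/\lambda^n).$$

Fix an optimal $f$ and a strongly connected component $G$ of $G_f$ with spectral radius $\lambda$. All paths below are paths in $G$. Let $\nu$ be the left Perron eigenvector of $G$, normalized to be a probability distribution on the vertices. Let $d_j(p)$ be the number of paths of $j$ edges that start at $p$, so that $\E_\nu d_j=\lambda^j$. A path of $n$ edges from $p$ is determined by its last $l$ symbols, and therefore
\begin{equation}\label{eq:dn}
d_n(p)\le q^l .
\end{equation}
In particular, $\Delta\ge0$.

Consider the set of $q^{3l}$ words
$$\Omega=\{a\,f(a,b)\,b\,f(b,c)\,c:\ a,b,c\in Q^l\}.$$
It contains all paths of $n+1$ edges. For $\omega\in\Omega$ let $p_0,\dots,p_{n+1}$ be its consecutive subwords of length $n+l-1$. We use three distributions on $\Omega$:
\begin{itemize}
\item $U$ is the uniform distribution.
\item $\hat\nu$ gives each path the weight $\nu(p_0)\lambda^{-n-1}$. Under $\hat\nu$, the vertex $p_{n+1-j}$ has the law $\lambda^{-j}d_j\nu$. In particular, $p_{n+1}$ has the law $\nu$.
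\item $\mu$ is the law of $n+1$ steps of the stationary Markov chain of maximum entropy on $G$, whose entropy rate is $\ln\lambda$ \cite[Sec.~13.3]{LM}.
\end{itemize}

\begin{lemma}\label{lem:close}
For every $E\subseteq\Omega$,
\begin{equation}\label{eq:close}
|\hat\nu(E)-U(E)|\le3\Delta,\qquad \big|\sqrt{\hat\nu(E)}-\sqrt{\mu(E)}\big|\le2\sqrt{3\Delta}.
\end{equation}
For every set of vertices $A$ and $1\le j\le n$,
\begin{equation}\label{eq:tail}
\lambda^{-j}\sum_{p\in A}\nu(p)d_j(p)\le2\nu(A)+96\Delta .
\end{equation}
\end{lemma}
\begin{IEEEproof}
A path of $3n$ edges is determined by its initial vertex $p$ and its last $n+1$ edges, since $f$ restores the $k$ symbols between them. Let $\Omega(p)\subseteq\Omega$ be the set of endings that occur for a given $p$. Then $|\Omega(p)|=d_{3n}(p)$, and the eigenvector equation gives
$$\hat\nu(\omega)=\lambda^{-3n}\sum_{p:\,\omega\in\Omega(p)}\nu(p)\le\lambda^{-3n}=e^{3\Delta}U(\omega).$$
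So the total variation distance between $\hat\nu$ and $U$ is at most $1-e^{-3\Delta}\le3\Delta$. It follows also that $|\sqrt{\hat\nu(E)}-\sqrt{U(E)}|\le\sqrt{3\Delta}$.

Given the initial vertex, $3n$ steps of the Markov chain have entropy $3n\ln\lambda$ and are determined by their ending. Hence the entropy of $\mu$ is at least $3n\ln\lambda$, that is, $D(\mu\|U)\le3\Delta$. Since $\sum_\omega(\sqrt{\mu(\omega)}-\sqrt{U(\omega)})^2\le D(\mu\|U)$, we get $|\sqrt{\mu(E)}-\sqrt{U(E)}|\le\sqrt{3\Delta}$. This proves \eqref{eq:close}.

By stationarity, the events $\{p_{n+1-j}\in A\}$ and $\{p_{n+1}\in A\}$ have the same $\mu$-probability. Applying \eqref{eq:close} to both, we see that the left-hand side of \eqref{eq:tail} is at most $(\sqrt{\nu(A)}+4\sqrt{3\Delta})^2\le2\nu(A)+96\Delta$.
\end{IEEEproof}

The next lemma says that a small gap forces $G$ to be nearly regular. What matters is that the error is linear in $\Delta$.

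\begin{lemma}\label{lem:reg}
For $1\le j\le n$ we have $\E_\nu|d_j-\lambda^j|\le264\,\Delta\lambda^j$.
\end{lemma}
\begin{IEEEproof}
Let $F=d_j/\lambda^j$ and $g=\min(F,2)$, and extend $g$ by zero to the words outside $G$. Put $\bar g=\E_\nu g\le1$ and $s=\E_Ug(p_{n+1})$. By \eqref{eq:close}, $|s-\bar g|\le6\Delta$. The function $\eta(p)=1-U(\Omega(p))$ satisfies $\E_\nu\eta=1-e^{-3\Delta}\le3\Delta$.

Count the paths of $3n+j$ edges from $p$ in two ways, splitting off either the first or the last $j$ edges. By \eqref{eq:dn},
$$q^{3l}d_j(p)\ge d_{3n+j}(p)=\sum_{\omega\in\Omega(p)}d_j(p_{n+1}(\omega))\ge q^{3l}\lambda^j(s-2\eta(p)).$$
Since $s\le2$, this gives $g\ge s-2\eta\ge\bar g-6\Delta-2\eta$. Consequently
$$\E_\nu(g-\bar g)_+=\E_\nu(\bar g-g)_+\le12\Delta .$$
On the set $A=\{F>2\}$ we have $g-\bar g\ge1$, so $\nu(A)\le12\Delta$. Now \eqref{eq:tail} yields $1-\bar g=\E_\nu(F-g)\le120\Delta$. Finally, $\E_\nu F=1$, and thus
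$$\E_\nu|F-1|=2\E_\nu(1-g)_+\le2(120+12)\Delta .$$
\end{IEEEproof}

\begin{theorem}\label{th:conv}
For all $q,k,l$ and $1\le j\le\max(k,l)$,
$$\Delta_q(k,l)\ge\frac{\|\tau^j\|}{300\,\tau^j}.$$
\end{theorem}
\begin{IEEEproof}
We may assume that $\Delta\le1/300$. Suppose first that $l\le k$. Then $\lambda=\tau e^{-\Delta/n}$, so $0\le\tau^j-\lambda^j\le\Delta\tau^j$. Since $d_j$ takes integer values, Lemma~\ref{lem:reg} gives $\|\tau^j\|\le265\Delta\tau^j$.

Now let $k<l$, so that $j\le l$. For a vertex $p$ and a word $v\in Q^{l-j}$, let $c(p,v)$ be the number of paths of $n-j$ edges from $p$ whose last $l-j$ symbols form $v$. Let $e(p,v)$ be the total number of their extensions by $j$ more edges. An extended path is determined by its last $j$ symbols, so $e(p,v)\le q^j$. Therefore
$$\E_\nu\sum_v|q^j-e(p,v)|=q^l-\lambda^n\le\Delta q^l .$$
By the triangle inequality, the eigenvector equation, and Lemma~\ref{lem:reg},
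$$\E_\nu\sum_v|e(p,v)-\lambda^jc(p,v)|\le\lambda^{n-j}\,\E_\nu|d_j-\lambda^j|\le264\Delta q^l .$$
Hence some integer $c$ satisfies $|q^j-\lambda^jc|\le265\Delta q^j$. We have $(q/\lambda)^j=\kappa\tau^j$ with $\kappa=e^{j\Delta/n}\in[1,e^\Delta]$. It follows that
$|\tau^j-c|\le(265\Delta\kappa+\kappa-1)\tau^j\le300\Delta\tau^j$.
\end{IEEEproof}

In the binary case the gap is bounded away from zero, however long the windows are.

\begin{corollary}\label{cor:bin}
For all $k,l$ we have $\Delta_2(k,l)\ge1/2000$.
\end{corollary}
\begin{IEEEproof}
Here $\tau\le\sqrt2\le2^{kl/n}=\tau^{\max(k,l)}$. So there is $j\le\max(k,l)$ with $2^{1/4}\le\tau^j\le2^{3/4}$, and then $\|\tau^j\|/\tau^j\ge1-2^{-1/4}>0.15$.
\end{IEEEproof}

\section{Constructions of $(k,l)$-recoverable systems}\label{sec:constr}

\subsection{Arbitrary parameters}\label{sec:all}
We concatenate the words of a random block code that has just enough redundancy to reveal the block boundaries.

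\begin{theorem}\label{th:all}
For all $q,k,l$ we have $\Delta_q(k,l)\le\ln(192n^2)$. Equivalently,
$$C_q(k,l)\ge\frac{l-\log_q(192n^2)}{n}.$$
\end{theorem}
\begin{IEEEproof}
Let $M=\lfloor q^l/(24n^2)\rfloor$. If $M<8$, the claim follows from $\lambda\ge1$. Otherwise choose $c^1,\dots,c^M\in Q^n$ uniformly and independently. A \emph{match} in a word $w$ is a triple $(i,a,I)$, where $a\in\Z$ and $I\subset[n]$ is a cyclic interval of length $l$, such that $w_{a+j}$ is defined and equals $c^i_j$ for all $j\in I$. If $w$ is a concatenation of codewords, the match is \emph{genuine} if the codeword with index $i$ was placed at position $a$. Call an ordered pair of distinct indices $(i',i'')$ \emph{good} if all matches in $c^{i'}c^{i''}$ are genuine.

For a given pair there are at most $3n^2M$ candidates for a match that is not genuine. Each of them imposes $l$ equalities between independent uniform symbols. These equalities form a forest, also when $i\in\{i',i''\}$, and so they hold with probability $q^{-l}$. Thus the pair is good with probability at least $7/8$, and some choice of the codewords has at least $3M^2/4$ good pairs. Then at least $M^2/2$ pairs are good in both orders. They form a symmetric matrix with largest eigenvalue at least $M/2$.

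Let $X$ consist of all shifts of the bi-infinite concatenations in which consecutive pairs are good. Indices that occur in good pairs have distinct codewords. Hence the growth rate of $X$ per $n$ symbols is at least $M/2\ge q^l/(192n^2)$.

It remains to check recoverability. A match involves at most two consecutive codewords, so all matches in $X$ are genuine. Suppose that $x,x'\in X$ agree on the $l$-neighborhood of $[k]$. A codeword of $x$ that meets $[k]$ contains either all of $[k]$, or all $l$ positions to its left, or all $l$ positions to its right. In each case a cyclic interval of $l$ of its positions lies in the neighborhood. This gives a match in $x'$, so $x'$ has the same codeword at the same place. Thus $x$ and $x'$ agree on $[k]$.
\end{IEEEproof}

\subsection{Large alphabets}
\begin{theorem}\label{th:order}
Suppose that one of $k,l$ divides the other. There is a constant $K=K(k,l)$ such that for all $q\ge2$
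$$\frac1{300n}\cdot\frac{\|\tau\|}{\tau\ln q}\le\frac l{k+l}-C_q(k,l)\le K\,\frac{\|\tau\|}{\tau\ln q}.$$
\end{theorem}
\begin{IEEEproof}
The first inequality is Theorem~\ref{th:conv} with $j=1$. For the second, let $a=\min(k,l)$ and $h=n/a$, so that $q=\tau^h$. Let $t$ be the integer nearest to $\tau$. We start with a system over $\Z_t^h$ of the covering type used in \cite{EB}.

If $l=a$, put $x_i=(y_i,y_{i+a},\dots,y_{i+(h-1)a})$ with arbitrary $y_i\in\Z_t$. In every residue class modulo $a$, $h-1$ consecutive symbols are erased, and their two neighbors in the class contain all their coordinates.

If $k=a$, impose the checks $\sum_{c\in[h]}x^{(c)}_{i+ca}=0$ for $i\in\Z$, where $x^{(c)}$ is the $c$th coordinate. Each erased coordinate lies in exactly one check, and the other entries of that check are in the neighborhood.

In both cases the system is $(k,l)$-recoverable and has at least $t^{hlL/n}$ words of length $L$. If $t\le\tau$, it fits in the alphabet $Q$, and $\Delta\le hl\ln(\tau/t)\le2hl\|\tau\|/\tau$.

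If $t>\tau$, forbid any $t^h-q$ letters. They form a fraction $\gamma\le h\|\tau\|/\tau$ of the alphabet. Choose the $y_i$, or the solutions of the individual checks, uniformly and independently. Then all words of length $L$ in the system are equally likely. Each symbol $x_i$ is uniform and shares random variables with at most $2h-2$ other symbols. If $\gamma\le1/(8h)$, the Lov\'asz local lemma \cite[Lemma~5.1.1]{AS} with weights $2\gamma$ shows that at least a fraction $(1-2\gamma)^L$ of the words avoid the forbidden letters. These words are admissible for one recovery function over the remaining $q$ letters. Hence $\lambda\ge(1-2\gamma)q^{l/n}$ and $\Delta\le4n\gamma$. The condition on $\gamma$ fails for only finitely many $q$, all with $\|\tau\|>0$, and these are absorbed in $K$.
\end{IEEEproof}

\subsection{Binary sequences}
For $k=l$ the logarithm in Theorem~\ref{th:all} can be removed. We use a code of period two and signal its phase by a slight bias.

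\begin{theorem}\label{th:bin}
$C_2(l,l)=\frac12-\Theta(1/l)$.
\end{theorem}
\begin{IEEEproof}
By Corollary~\ref{cor:bin}, it suffices to give a construction for large $l$. Let $Q=\{\pm1\}$ and $b=\lfloor l/4\rfloor$. Call a word of length $b$ \emph{biased} if its sum is at least $3\sqrt b$ and the sum of each of its subwords lies in $[-\sqrt b,5\sqrt b]$. In a concatenation of biased words, every window of length at least $2b$ has a positive sum. Let $z$ be such a concatenation, and put $x_{2i}=z_i$.

If $l$ is odd, put $x_{2i+l}=-z_i$. Every erased symbol is then the negative of a known symbol at distance $l$.

If $l=2h$, put $x_{2i+1}=-z_iz_{i+h}$, and require that $z'_i=z_{i-h}z_i$ also be a concatenation of biased words. Now $x_{2i}x_{2i+1}x_{2i+l}=-1$ for all $i$. An erased symbol $x_j$ with even $j$ is found from $x_{j-l},x_{j-l+1}$, unless $j$ is the last erased position, in which case it is found from $x_{j+1},x_{j+l}$. After that, $x_j$ with odd $j$ is found from $x_{j-1},x_{j-1+l}$.

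In both cases the decoder needs to know only the parity of the position. The sum of $(-1)^jx_j$ over $l$ consecutive positions is a sum of $l$ consecutive entries of $z$ if $l$ is odd. If $l$ is even, it is a sum of $h$ consecutive entries of $z$ and $h$ consecutive entries of $z'$. So it is always positive, and the $l$ symbols to the left of the gap reveal the parity. A single function $f$ therefore serves at all positions.

To count the sequences, choose $z$ in blocks of $b$ uniform bits. For odd $l$, Donsker's theorem shows that a block is biased with probability at least some absolute constant $c>0$. For even $l$, condition on the earlier blocks of $z$, assumed biased. The covariance of the partial sums of $z$ and $z'$ in the new block is a partial sum of the $z_{i-h}$, which is at most $10\sqrt b$ in absolute value. By the functional central limit theorem \cite[Ch.~7]{EK}, the two rescaled walks converge to independent Brownian motions, uniformly in the conditioning. So both new blocks are biased with probability at least some absolute $c>0$. The first $O(l)$ symbols do not affect the growth rate. In both cases $\lambda^{2b}\ge c\,2^b$, which proves the claim.
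\end{IEEEproof}

\section{The growth rate of $(1,1)$-recoverable systems}\label{sec:11}
In this section $k=l=1$, and we write
$$\theta=\|\sqrt q\|,\qquad\delta_q=\sqrt q-\lambda=\sqrt q-q^{C_q(1,1)}.$$
By Theorem~\ref{th:order}, $\Delta=O(\theta/\sqrt q)$ and $\delta_q=\Theta(\theta)$. We now estimate the constants. All implied constants below are absolute.

\subsection{Construction by repeating symbols}
As in \cite{EB}, we delete vertices from a de Bruijn graph. The deletion leaves some pairs of neighbors unused, and we put them to work by letting the sequence repeat a symbol from time to time. For example, if $q=m^2-m$, the letters are the pairs $(u,v)\in[m]^2$ with $u\ne v$. Neighbors of the form $(u,v),(v,w)$ never occur, so they can indicate that the erased symbol repeats one of the two. A fixed rule $D(u,v,w)$ tells which one.

\begin{construction}\label{con}
Let $m=\lceil\sqrt q\rceil\ge4$ and $r=m^2-q$, and assume that $r\ne m+1$. Put $r'=\min(r,m)$ and $s=2r'-r$. Put $\epsilon=1$ if $r\le m$ and $\epsilon=-1$ otherwise.
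\begin{enumerate}
\item Since $r'-s\ne1$, there is a permutation $\sigma$ of $[r']$ whose set of fixed points is $[s]$. Take
$$Q=[m]^2\setminus\{(v,v),(v,\sigma v):v\in[r']\}.$$
Then $|Q|=q$. We view $Q$ as the edge set of a directed graph on $[m]$. Every vertex of this graph has equal indegree and outdegree, both at least $m-2$.
\item Let $\xi:[m]\to\{0,\pm1\}$ be nonzero exactly on $[s]$, with $|\sum_v\xi(v)|\le1$. For $v\in[s]$ define
$$D(u,v,w)=\begin{cases}1&\text{if }\xi(u)=0,\\-1&\text{if }\xi(u)\ne0=\xi(w),\\ \sgn(\xi(v)-\xi(u)-\xi(w))&\text{otherwise.}\end{cases}$$
\item Take a walk $y_0,\dots,y_L$ in the graph and write down its edges $a_i=(y_i,y_{i+1})$. Call an index $1\le i\le L-2$ \textbf{free} if the following conditions hold:
\begin{itemize}
\item $y_i,y_{i+1}\in[r']$ and $(\sigma y_i,y_{i+1})\in Q$;
\item if $y_i\in[s]$, then $D(y_{i-1},y_i,y_{i+1})=\epsilon$;
\item if $y_{i+1}\in[s]$, then $D(y_i,y_{i+1},y_{i+2})=-\epsilon$.
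\end{itemize}
\item For each $i$ in an arbitrary set of free indices, insert the \textbf{echo} $(\sigma y_i,y_{i+1})$ after $a_i$.
\end{enumerate}
\end{construction}

\begin{lemma}\label{lem:dec}
All the resulting words are admissible for one function $f$. Each word determines its walk and its set of echoes.
\end{lemma}
\begin{IEEEproof}
Let $(u,v)$ and $(v',w)$ be the neighbors of the erased symbol. There are three cases.
\begin{enumerate}
\item[$(i)$] The symbol is $a_i$ and has no echo. Then it equals $(v,v')$, and so $(v,v')\in Q$.
\item[$(ii)$] The symbol is $a_i$ and has an echo. Then $v'=\sigma v$, and the symbol equals $(v,w)$.
\item[$(iii)$] The symbol is the echo of $a_i$. Then $v'=v\in[r']$, and the symbol equals $(\sigma u,v)$.
\end{enumerate}
In cases $(ii)$ and $(iii)$ we have $(v,v')\notin Q$, so we only need to tell these two apart. If $v\notin[s]$, then $\sigma v\ne v$, and $v'$ decides. Let $v\in[s]$. In case $(iii)$ we have $D(u,v,w)=-\epsilon$. In case $(ii)$, $u$ is either $y_{i-1}$ or $\sigma y_{i-1}$, and $\sigma$ preserves $\xi$, so $D(u,v,w)=\epsilon$.

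For a free index $i$ we have $\sigma y_i\ne y_{i+1}$, because $a_i\in Q$. Thus the echoes are exactly the symbols whose first coordinate differs from the second coordinate of the preceding symbol.
\end{IEEEproof}

\begin{lemma}\label{lem:up}
$\delta_q\le\theta-4\theta^2+8\theta^3-6\theta^4+O(q^{-1/2})$.
\end{lemma}
\begin{IEEEproof}
We may assume that $q$ is large. If $r=m+1$, we use only $q-1$ letters, which changes $\sqrt q$ and $\theta$ by $O(1/m)$.

Let $Y$ be the simple random walk of $L$ steps on the graph of Construction~\ref{con}, started from its stationary distribution $\deg(v)/q$. Its entropy is at least $L\sum_v\frac{\deg v}q\ln\deg v\ge L\ln(q/m)$. Let $\gamma$ be the probability that a given index is free, and let $e(y)$ be the number of free indices of a walk $y$. By Lemma~\ref{lem:dec} and Jensen's inequality, for $z>0$ the sum of $z^{|w|}$ over all admissible words $w$ is at least
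$$z^L\sum_y(1+z)^{e(y)}\ge z^L(q/m)^L(1+z)^{\gamma(L-2)}.$$
The sum is finite for $z<1/\lambda$. Let $L\to\infty$ and then $z\to1/\lambda$. Since $\lambda\le m$, we obtain
\begin{equation}\label{eq:gain}
\lambda\ge\frac qm\Big(1+\frac1m\Big)^\gamma=\frac qm+\gamma-O(1/m).
\end{equation}

To find $\gamma$ up to $O(1/m)$, we may treat four consecutive vertices $y_0,\dots,y_3$ as uniform and independent, and ignore the condition $(\sigma y_1,y_2)\in Q$. Put $\rho=s/m$ and consider the events
$$E_1=\{y_1\in[s],\ D(y_0,y_1,y_2)=1\},\qquad E_2=\{y_2\in[s],\ D(y_1,y_2,y_3)=-1\}.$$
Suppose that $y_1,y_2\in[s]$. If $y_0,y_3\notin[s]$, both events occur. If exactly one of $y_0,y_3$ is in $[s]$, both occur with probability $1/2$. If $y_0,y_3\in[s]$, both occur precisely when $(\xi(y_1),\xi(y_2))=(1,-1)$, or when $\xi(y_1)=\xi(y_2)$ and $(\xi(y_0),\xi(y_3))=(-1,1)$. This has probability $3/8$. So, up to $O(1/m)$,
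$$\Pr(E_1\cap E_2)=V:=\rho^2\big((1-\rho)^2+\rho(1-\rho)+\tfrac38\rho^2\big)=\rho^2-\rho^3+\tfrac38\rho^4 .$$

The following relations also hold up to $O(1/m)$. If $r\le m$, the index is free when both events occur. Then $\gamma=V$, $q/m=m-\rho$, and $\sqrt q=m-\rho/2$. If $r>m$, the index is free when neither event occurs. Since $\Pr(E_1)+\Pr(E_2)=\rho$, we then have $\gamma=1-\rho+V$, $q/m=m-2+\rho$, and $\sqrt q=m-1+\rho/2$. In both cases $\rho=2\theta+O(1/m)$, and \eqref{eq:gain} gives $\delta_q\le\rho/2-V+O(1/m)$, as claimed.
\end{IEEEproof}

\subsection{The converse}
We return to the graph $G$ and the distributions of Sec.~\ref{sec:conv}. The vertices of $G$ are now pairs of letters. Assume that $\theta>0$, and let
$$\phi(p)=d_1(p)-\sqrt q,\qquad\chi(p)=\sgn\phi(p).$$
Note that $|\phi|\ge\theta$. To approach the growth rate $\sqrt q$, a path has to alternate between degrees above and below $\sqrt q$. Let
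$$\pi=\hat\nu\{\chi(p_2)=\chi(p_3)\}$$
be the probability that it fails to do so. Under $\hat\nu$, the last edge equals $p\to p'$ with probability $\nu(p)/\lambda$.

\begin{lemma}\label{lem:sign}
$\delta_q\ge\pi\theta\lambda/\sqrt q$.
\end{lemma}
\begin{IEEEproof}
We have $d_2(p)-q=\sqrt q\,\phi(p)+\sum_{p\to p'}\phi(p')$, and this number is nonpositive by \eqref{eq:dn}. Hence
$$q-d_2(p)\ge\chi(p)(d_2(p)-q)=\sqrt q\,|\phi(p)|+\chi(p)\sum_{p\to p'}\phi(p').$$
Average over $\nu$, and recall that $\sqrt q\ge\lambda$ and that $p_3$ has the law $\nu$. This gives
$$2\sqrt q\,\delta_q\ge q-\lambda^2\ge\lambda\,\E_{\hat\nu}\big[|\phi(p_3)|\,(1+\chi(p_2)\chi(p_3))\big]\ge2\lambda\theta\pi .$$
\end{IEEEproof}

\begin{lemma}\label{lem:five}
$\pi\ge1/5-O(q^{-1/4})$ and $\pi\ge1-O(\theta)$.
\end{lemma}
\begin{IEEEproof}
For the first bound we close a typical word into a pentagon, on which the signs cannot alternate. Let $(X_i)$ be the stationary sequence of letters produced by the chain of maximum entropy. It is Markov with memory two, and $X_i=f(X_{i-1},X_{i+1})$. Hence
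$$H(X_3|X_0,X_1)=H(X_0|X_2,X_3)=2\ln\lambda=\ln q-\Delta .$$
Write $\approx$ for closeness of laws to within $O(\sqrt\Delta)$ in total variation. By Pinsker's inequality, a letter two steps before or two steps after a pair is, in this sense, uniform and independent of the pair. Therefore
$$(X_2,X_3,X_0)\approx(X_2,X_3,X_5),\qquad(X_3,X_0,X_1)\approx(X_{-2},X_0,X_1).$$
Put $Z=f(X_3,X_0)$. Applying $f$ to these relations, we get
$$(X_2,X_3,Z,X_0)\approx(X_2,X_3,X_4,X_5),\qquad(Z,X_0,X_1)\approx(X_{-1},X_0,X_1).$$
So each of the five consecutive triples of the cyclic word $X_0X_1X_2X_3Z$ has nearly the law of $(X_0,X_1,X_2)$. Extend $\chi$ arbitrarily to a sign function on $Q^2$. Since five is odd, in at least one of the triples the two pairs have the same sign. Thus $5\mu\{\chi(p_2)=\chi(p_3)\}\ge1-O(\sqrt\Delta)$, and the first bound follows from \eqref{eq:close}.

Let $t$ be the integer nearest to $\sqrt q$. Then $|\lambda-t|=O(\theta)$, and Lemma~\ref{lem:reg} gives $\E_\nu|d_1-t|=O(\theta)$. So the set $A=\{d_1\ne t\}$ has $\nu(A)=O(\theta)$. Together with \eqref{eq:tail}, this shows that $p_2,p_3\notin A$ with $\hat\nu$-probability $1-O(\theta)$. In that case the two signs agree.
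\end{IEEEproof}

We can now state the result of this section.

\begin{theorem}\label{th:11}
Let $\theta=\|\sqrt q\|$. For all $q\ge2$,
$$\max\Big\{\Big(\frac15-O(q^{-1/4})\Big)\theta,\ \theta-O(\theta^2)\Big\}\le\sqrt q-q^{C_q(1,1)}\le\theta-4\theta^2+8\theta^3-6\theta^4+O(q^{-1/2}).$$
In particular,
$$\frac1{10}\le\limsup_{q\to\infty}\big(\sqrt q-q^{C_q(1,1)}\big)\le\frac18 .$$
\end{theorem}
\begin{IEEEproof}
For $\theta=0$ we have $\delta_q=0$. Otherwise combine Lemmas~\ref{lem:up}, \ref{lem:sign} and \ref{lem:five}, using $\lambda/\sqrt q=1-O(\theta/\sqrt q)$. The polynomial on the right has derivative $(1-2\theta)(1-6\theta+12\theta^2)\ge0$ on $[0,1/2]$, and its value at $1/2$ is $1/8$. For the bound $1/10$, take $q=m^2-m$, so that $\theta\to1/2$.
\end{IEEEproof}

\section{Concluding remarks}\label{sec:end}

\subsection{Relation to storage codes}
Nonsquare alphabets are also an obstacle for storage codes on odd cycles \cite{CM,ARS}. There every vertex has its own recovery function, so the loss can be confined to one place and the rate tends to $1/2$ as the cycle grows. If all vertices use the same function $f$, the codewords are closed paths in $G_f$, and a cycle of length $L$ carries at most $q^2\lambda^L$ of them. Theorem~\ref{th:11} then shows that a loss is incurred at every vertex.

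\subsection{Open problems}
Three questions are left open. The first is the order of the gap for large $q$ when neither of $k,l$ divides the other, starting with $(k,l)=(2,3)$. The second is the order of $\Delta_2(k,l)$ for $k\ne l$, which lies between a constant and $O(\log(k+l))$.

The third is the exact constant in Theorem~\ref{th:11}. For $\theta=1/2$, the best choice of $D$ in Construction~\ref{con} maximizes the probability that $D(y_0,y_1,y_2)=1$ and $D(y_1,y_2,y_3)=-1$ for independent uniform $y_i$. This is an instance of a problem of Trotter and Winkler \cite{TW}, where the value $3/8$ already appears. Any rule that does better lowers our bound $1/8$ at $\theta=1/2$ by the same amount.

\end{document}
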